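\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ts}{\theta_*}
\newcommand{\ks}{\kappa_*}
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf z}
\newcommand{\bK}{\mathbf K}
\newcommand{\KK}{\mathbb K}
\newcommand{\sN}{\mathsf N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
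\newcommand{\fm}{\mathfrak m}
\newcommand{\DPPP}{\operatorname{DPPP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title[Lattice phases in fragmentation trees]{Frozen separation times in fragmentation trees: lattice phases and growing thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restrict a homogeneous fragmentation to $n$ labels and record the times at which its $q$-element subsets are separated. Ma proved that, above a freezing threshold $\ts$ and under a nonlattice condition, the largest of these times converge to a randomly shifted decorated Poisson process. He conjectured that in the lattice case only subsequences converge.

We prove a limit theorem for the frozen regime with no arithmetic condition. It also allows extinction and thresholds $\ts\le1$. It holds in total variation, jointly for all clade sizes, and expresses the limit by a formula in terms of the finite trees. For every lattice fragmentation and every frozen $q$, the subsequential limits of the extremal process form a circle of distinct laws, and no recentering restores convergence. The nonlattice condition is therefore necessary as well as sufficient. Finally, we find the asymptotic law of the last separation time for all frozen $q=q_n=o(n)$.
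\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Equal-split trees: a first result}
Start from one clade $[n]=\{1,\dots,n\}$. Each clade has a rate-one Poisson clock. When the clock rings, every label of the clade tosses a fair coin, and heads are separated from tails. This is the member $\beta=\infty$ of Aldous' beta-splitting family~\cite{Aldous}. The \emph{separation time} $T_A$ of a set $A$ is the first time at which no clade contains $A$. The \emph{shattering time}
\[
 D^*_{n,q-1}:=\max\{T_A:A\subset[n],\ |A|=q\}
\]
is the first time at which every clade has fewer than $q$ labels.

For general fragmentation trees indexed by generations, Joseph~\cite{Joseph} found the first order of the shattering times. He showed that it stops depending on $q$ above a threshold $\ts$. In continuous time, Chorbadzhiyska, Minchev and Savov~\cite{CMS} obtained the limit law of the height $D^*_{n,1}$ of beta-splitting trees. Ma~\cite{Ma} obtained the limit of the whole point process of large separation times, for each fixed $q$ and a wide class of homogeneous fragmentations.

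For $q>\ts$, Ma's theorem requires a nonlattice condition. This excludes the equal-split tree, whose fragment masses are powers of $1/2$. In \cite[Remark~4]{Ma} he conjectures that lattice fragmentations converge only along subsequences, with limits that depend on a phase. For the equal-split tree our results take the following form. Here $\ts\approx2.42$ and $\ks=1-2^{1-\ts}$, so that every $q\ge3$ is frozen.

\begin{theorem*}[Equal-split tree]
\leavevmode
\begin{enumerate}[(i)]
\item Fix $q\ge3$. There is no deterministic sequence $(a_n)$ for which $\sum_{A\subset[n],|A|=q}\delta_{T_A-a_n}$ converges in law to a nonzero point process on $(-\infty,\infty]$.
\item There are a positive random variable $Z$ and continuous, positive, $(\log2)$-periodic functions $C_q$ such that, whenever $3\le q=q_n=o(n)$,
\[
 \ks D^*_{n,q-1}-\ts\log n+\tfrac32\log\log(n/q)-\log C_q(\log n)
 \xrightarrow[n\to\infty]{\mathrm{law}}G+\log Z .
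\]
Here $G$ is a standard Gumbel variable independent of $Z$. Moreover, $\max C_q/\min C_q\to2^{\ts}$ as $q\to\infty$.
\end{enumerate}
\end{theorem*}

\subsection{Homogeneous fragmentation trees: main results}
Let $\Pi$ be a homogeneous fragmentation \cite[Chapter~3]{Bertoin} with erosion coefficient $c\ge0$ and dislocation measure $\nu\ne0$. Thus $\nu$ is a measure on sequences $s_1\ge s_2\ge\dots\ge0$ with $\sum_is_i\le1$, it does not charge $(1,0,\dots)$, and $\int(1-s_1)\,\nu(\mathrm d\mathbf s)<\infty$. Each block is split by an $\mathbf s$-paintbox at rate $\nu(\mathrm d\mathbf s)$, and each label is eroded into a singleton at rate $c$. The \emph{clades} are the blocks of $\Pi(t)|_{[n]}$, and $T_A$ and $D^*_{n,q-1}$ are defined as above. We write $X_i(t)$ for the positive fragment masses, and $(\cF_t)$ for the filtration of the underlying interval fragmentation (Section~\ref{sec:frag}).

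\medskip\noindent\textbf{Standing assumption.}
For $\theta>0$ put
\[
 \kappa_\nu(\theta):=\int\Bigl(1-\sum_is_i^\theta\Bigr)\nu(\mathrm d\mathbf s)\in[-\infty,\infty),
 \qquad \kappa(\theta):=c\theta+\kappa_\nu(\theta),
\]
and let $\underline\theta:=\inf\{\theta>0:\kappa(\theta)>-\infty\}\le1$. Our only assumption is that
\begin{equation}\label{A}
 \ts\kappa'(\ts)=\kappa(\ts)\quad\text{for some }\ts>\underline\theta. \tag{$\mathrm A^*$}
\end{equation}
Then $\ts$ is unique, and $\kappa_\nu(\ts)=\ts\kappa_\nu'(\ts)>0$. Set
\[
 \ks:=\kappa(\ts),\qquad \sigma_*^2:=-\kappa''(\ts)>0,\qquad
 b_*:=\sqrt{2/\pi}\;\ks^{3/2}\,\ts^{-7/2}\,\sigma_*^{-3}.
\]
Let $Z$ be the limit of the derivative martingale (Lemma~\ref{lem:mart}). Almost surely, $Z>0$ exactly when fragments of positive mass exist at all times, and $\P(Z>0)>0$. We call an integer $q$ \emph{frozen} if $q\ge2$ and $q>\ts$. Every $q\ge3$ is frozen, by \cite[Remark~3]{Ma}.

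\medskip\noindent\textbf{Phases.}
We say that $\nu$ is \emph{lattice} if, for some $d>0$ and $\nu$-almost every $\mathbf s$, all positive $s_i$ lie in $e^{d\Z}$. In that case $d$ denotes the largest such number, a \emph{phase} is an element $\phi\in\R/d\Z$, and
\[
 \fm_\phi:=d\sum_{j\in\Z}\delta_{\phi+jd}.
\]
If $\nu$ is nonlattice, all real numbers represent the same phase, and $\fm_\phi$ is Lebesgue measure. For a function $g$ on $(0,\infty)$, write
\begin{equation}\label{eq:J}
 \cJ_{\phi,t}[g]:=b_*\int_\R(\ks t-\ts\xi)\,e^{\ks t-\ts\xi}\,g(e^\xi)\,\fm_{\phi+ct}(\mathrm d\xi).
\end{equation}
For large real $N$, the centering, the time window and the phase are
\[
 m_N:=\ts\log N-\tfrac32\log\log N,\qquad t_N(x):=\frac{m_N+x}{\ks},\qquad \phi_N:=\log N-c\,t_N(0).
\]

\medskip\noindent\textbf{Clade counts.}
Fix a frozen $q$. Let $K_{n,j}(t)$ be the number of clades of size $j$ at time $t$, and let $\bK_n(t):=(K_{n,j}(t))_{j\ge q}$. This is a Markov chain on the countable set $\KK$ of finitely supported sequences $\bk=(k_j)_{j\ge q}$ of nonnegative integers. Its semigroup $(Q_t)$ does not depend on $n$, and $\mathbf0$ is absorbing. Put $\KK^*:=\KK\setminus\{\mathbf0\}$. The chain determines the \emph{separation-time extremal processes} $\Xi_{n,j}:=\sum_{A\subset[n],|A|=j}\delta_{\ks T_A-m_n}$ for all $j\ge q$, because
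\begin{equation}\label{eq:XiK}
 \Xi_{n,j}((x,\infty])=\sum_{i\ge j}\binom ijK_{n,i}(t_n(x)).
\end{equation}
Finally, $(\sN_\lambda)_{\lambda\ge0}$ is a rate-one Poisson process independent of everything else.

\medskip\noindent\textbf{Our results.}

\begin{theorem}[Frozen clade process]\label{thm:main}
Assume \eqref{A} and fix a frozen $q$.
\begin{enumerate}[(i)]
\item For every phase $\phi$, the limits
\begin{equation}\label{eq:Lambda}
 \Lambda_\phi(\bk):=\lim_{t\to\infty}\cJ_{\phi,t}\bigl[\lambda\mapsto\P(\bK_{\sN_\lambda}(t)=\bk)\bigr],\qquad\bk\in\KK^*,
\end{equation}
exist and define a measure of total mass
\begin{equation}\label{eq:Cq}
 C_q(\phi)=\lim_{t\to\infty}\cJ_{\phi,t}\bigl[\lambda\mapsto\P(\bK_{\sN_\lambda}(t)\ne\mathbf0)\bigr]\in(0,\infty).
\end{equation}
The map $\phi\mapsto\Lambda_\phi$ is continuous in total variation, and
\begin{equation}\label{eq:cov}
 \Lambda_\phi Q_s=e^{-\ks s}\Lambda_{\phi-cs}\quad\text{on }\KK^*,\qquad s\ge0.
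\end{equation}
\item There is a process $(\bK^\phi(x))_{x\in\R}$ with the following law given $\cF_\infty$. It is Markov with semigroup $(Q_{s/\ks})_{s\ge0}$, and $\bK^\phi(x)$ is the sum of the points of a Poisson process on $\KK^*$ with intensity $Ze^{-x}\Lambda_{\phi-cx/\ks}$.
\item For every $a\in\R$ and every $E\in\cF_\infty$ with $\P(E)>0$,
\[
 d_{\mathrm{TV}}\Bigl(\mathcal L\bigl((\bK_n(t_n(x)))_{x\ge a}\bigm|E\bigr),\
 \mathcal L\bigl((\bK^{\phi_n}(x))_{x\ge a}\bigm|E\bigr)\Bigr)\xrightarrow[n\to\infty]{}0 .
\]
\end{enumerate}
\end{theorem}

Define $\Xi^\phi_j$ by \eqref{eq:XiK}, with $\bK^\phi(x)$ in place of $\bK_n(t_n(x))$. Point processes live on $(-\infty,\infty]$ with the vague topology, and $\vartheta_a$ shifts every atom by $a$. We write $\DPPP(\mu,\mathcal D)$ for the law of $\sum_i\vartheta_{x_i}\mathcal D_i$, where $(x_i)$ is a Poisson process with intensity $\mu$ and the $\mathcal D_i$ are independent copies of $\mathcal D$.

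\begin{corollary}[Separation-time extremal processes]\label{cor:pp}
Assume \eqref{A} and fix a frozen $q$. Along any subsequence on which $\phi_n\to\phi$,
\[
 \bigl(Z,(\Xi_{n,j})_{j\ge q}\bigr)\xrightarrow{\mathrm{law}}\bigl(Z,(\Xi^\phi_j)_{j\ge q}\bigr).
\]
If $\nu$ is nonlattice or $c=0$, then $\mathcal L(\Xi_q^\phi\mid Z)=\DPPP(C_q(\phi)Ze^{-x}\dif x,\mathcal D_q^\phi)$ for a point process $\mathcal D^\phi_q$ whose largest atom is $0$. If $\nu$ is nonlattice, the constant is
\begin{equation}\label{eq:explicit}
 C_q=b_*\lim_{t\to\infty}e^{\ks t}\sum_{n\ge q}\frac{\ks t\,\Gamma(n-\ts)-\ts\,\Gamma'(n-\ts)}{n!}\,\P(D^*_{n,q-1}>t).
\end{equation}
\end{corollary}

The next theorem proves Ma's conjecture for the extremal process.

\begin{theorem}[The limit determines the phase]\label{thm:phase}
Assume \eqref{A}, let $\nu$ be lattice, and fix a frozen $q$.
\begin{enumerate}[(i)]
\item $\Xi^\phi_q$ and $\vartheta_a\Xi^\psi_q$ have the same law only if $\phi=\psi$ and $a=0$.
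\item The limit points in law of $(\Xi_{n,q})_n$ are exactly the $\Xi_q^\phi$, $\phi\in\R/d\Z$. There is no deterministic sequence $(a_n)$ for which $\vartheta_{a_n}\Xi_{n,q}$ converges in law to a point process that is nonzero with positive probability.
\end{enumerate}
\end{theorem}

The last result lets $q$ grow with $n$.

\begin{theorem}[Shattering times with growing thresholds]\label{thm:grow}
Assume \eqref{A}.
\begin{enumerate}[(i)]
\item The numbers $q^{\ts}C_q(\phi)$ are bounded away from $0$ and $\infty$, uniformly over frozen $q$ and phases $\phi$. There is $B\in(0,\infty)$ such that, as $q\to\infty$, $q^{\ts}C_q\to B$ in the nonlattice case. In the lattice case,
\begin{equation}\label{eq:saw}
 q^{\ts}C_q(u+\log q)\longrightarrow Be^{-\ts u}\quad\text{locally uniformly in }u\in(0,d),
\end{equation}
and $\max C_q/\min C_q\to e^{\ts d}$.
\item Let $q=q_n$ be frozen with $q/n\to0$, let $E\in\cF_\infty$, and put $t=t_{n/q}(x)$. Locally uniformly in $x$,
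\[
 \P(D^*_{n,q-1}\le t;\,E)-\E\bigl[\exp\{-Ze^{-x}q^{\ts}C_q(\log n-ct)\};E\bigr]\longrightarrow0 .
\]
In particular, if $\nu$ is nonlattice or $c=0$, then conditionally on $Z>0$,
\[
 \ks D^*_{n,q-1}-\ts\log n+\tfrac32\log\log(n/q)-\log C_q(\log n)\xrightarrow[n\to\infty]{\mathrm{law}}G+\log Z,
\]
where $G$ is a standard Gumbel variable independent of $Z$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{Ma}]
Theorems~1.1(iii) and~1.3(ii) of \cite{Ma} give weak convergence of $\Xi_{n,q}$ and of $K_{n,q}(t_n(\cdot))$ for one fixed frozen $q$. They assume that $\nu$ is nonlattice, that $\nu(\{\mathbf 0\})=0$, and that \eqref{A} holds with $\ts>1$. Theorem~\ref{thm:main} contains both convergences and drops these three restrictions. Formula \eqref{eq:explicit} identifies the constant called $C_q^\star$ there. We do not revisit the Poissonian case $q=2\le\ts$, for which \cite{Ma} needs no arithmetic condition.
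\end{remark}

\begin{remark}[Related work]
The frozen case in \cite{Ma} rests on Madaule's theorem~\cite{Madaule} on the extremal process of a nonlattice branching random walk, which builds on A\"id\'ekon~\cite{Aidekon}. Bramson, Ding and Zeitouni~\cite{BDZ} indicate how to treat the maximum of a lattice walk with independent displacements. Corre~\cite{Corre} exhibits lattice oscillations in the height of the Yule tree. Front asymptotics for Fisher--KPP equations on lattices are studied in \cite{BFRZ,Hu}. We use none of these results. Their role is played by Proposition~\ref{prop:front}, which we prove for lattice and nonlattice $\nu$ together.
\end{remark}

\begin{remark}[What is not proved]
In the lattice case, Theorem~\ref{thm:grow} shows that the function $C_q$ is nonconstant for all but finitely many $q$. For those $q$, the variable $\ks D^*_{n,q-1}-m_n$ has no limit law. We do not prove that $C_q$ is nonconstant for the remaining $q$. Theorem~\ref{thm:phase} has no such exception.
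\end{remark}

\subsection{Where does the phase come from? Heuristics and proof strategy}
In the lattice case, $\log(nX_i(t))\in\log n-ct+d\Z$. In the frozen window the largest fragments receive approximately Poisson numbers of labels, with means $nX_i(t)$ of order one. The coset $\log n-ct+d\Z$ therefore survives in the limit. It can be read from the rare very large clades, whose sizes are close to their means on a logarithmic scale. Section~\ref{sec:phase} shows that such clades can be recognized from the separation times alone.

For convergence we Poissonize the number of labels, as in \cite{Joseph,Ma}. The generating function of the clade counts then solves an equation of Fisher--KPP type. After an exponential tilt, it evolves by a centered random walk minus a nonlinear loss. A crude barrier estimate shows that the loss at time $k$ is $O(k^{-4/3})$. Since this is summable, the first moment \eqref{eq:J} converges. A local limit theorem converts that moment into a tail estimate far ahead of the front. This suffices, because the mass that carries $Z$ at time $\sqrt t$ lies at distance about $t^{1/4}$ from the front.

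Comparing the equation with a linear one killed at a barrier goes back to Bramson~\cite{Bramson}; our version is closest in spirit to \cite{HNRR,NRR}. For branching Brownian motion, a formula like \eqref{eq:Cq} appears in \cite{ABK}. Conditioning on an early time to bring in $Z$ is the idea of Lalley and Sellke~\cite{LS}.

\subsection{Examples}
The function $\theta\kappa'(\theta)-\kappa(\theta)=\theta\kappa_\nu'(\theta)-\kappa_\nu(\theta)$ is nonincreasing, and negative at $3$. Hence \eqref{A} holds as soon as $\kappa_\nu(\theta)\le0$ for some $\theta>\underline\theta$.

\smallskip\noindent\textbf{Equal splits with dust.}
Let $\nu=\delta_{(a,a,0,\dots)}$ with $0<a\le1/2$. Then $d=\log(1/a)$ and $\ts=x_0/d$, where $x_0\approx1.678$ is the positive root of $e^x=2(1+x)$. The equal-split tree is the case $a=1/2$, $c=0$, so our first theorem follows from Theorems~\ref{thm:phase} and~\ref{thm:grow}. For $a\le e^{-x_0}$ we have $\ts\le1$.

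\smallskip\noindent\textbf{Sudden extinction.}
For $\nu=\delta_{(1/2,1/2,0,\dots)}+p\,\delta_{\mathbf0}$ with $0<p<1$, we have $\kappa_\nu(0+)=p-1<0$. So \eqref{A} holds, while $\P(Z=0)>0$.

\smallskip\noindent\textbf{The critical beta-splitting tree.}
This model is nonlattice, with $\ts\approx2.41$; see \cite[Section~1.4]{Ma}. Theorem~\ref{thm:grow} extends the limit law of $D^*_{n,q-1}$ from fixed $q\ge3$ to all $3\le q_n=o(n)$.

\section{Preliminaries}
Multiplying $(c,\nu)$ by a constant only changes the unit of time, and does not affect our statements. In the lattice case we choose the unit so that
\begin{equation}\label{eq:norm}
 \kappa_\nu(\ts)=\ts d .
\end{equation}
We write $\lesssim$ for inequality up to a constant factor.

\subsection{The fragmentation and its tilted walk}\label{sec:frag}
We realize $\Pi$ from an interval fragmentation of $(0,1)$ and an independent i.i.d.\ sequence of uniform points, one for each label \cite[Lemmas~5--6]{BertoinSS}. Two labels share a block at time $t$ when their points lie in the same interval component. The lengths of these components are the $X_i(t)$.

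By \cite[Theorem~3.2]{Bertoin}, minus the logarithm of the mass of a tagged fragment is a possibly killed subordinator with Laplace exponent $\kappa(1+\cdot)$. In particular,
\begin{equation}\label{eq:mean}
 \E\sum_iX_i(t)^\theta=e^{-t\kappa(\theta)},\qquad\theta>\underline\theta .
\end{equation}
Put $V_i(t):=-\ts\log X_i(t)-\ks t$. Tilting the subordinator gives
\begin{equation}\label{eq:m21}
 \E\sum_ie^{-V_i(t)}g(V_i(t))=\E\,g(S_t),\qquad g\ge0 .
\end{equation}
Here $S_t+\kappa_\nu(\ts)t$ is a driftless subordinator with L\'evy measure $\int\sum_{i:s_i>0}s_i^{\ts}\delta_{-\ts\log s_i}\,\nu(\mathrm d\mathbf s)$. By \eqref{A} and \eqref{eq:mean}, $S_1$ has mean $0$, variance $\sigma^2:=\ts^2\sigma_*^2$, and exponential moments near the origin.

If $\nu$ is nonlattice, the L\'evy--Khintchine formula gives $|\E e^{\mathrm iuS_1}|<1$ for $u\ne0$, so $S_1$ is nonlattice. If $\nu$ is lattice, then $\nu$ is finite because $s_1\le e^{-d}$, and almost surely
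\begin{equation}\label{eq:coset}
 \log X_i(t)\in-ct+d\Z,\qquad S_t\in-\kappa_\nu(\ts)t+\ts d\Z .
\end{equation}
By \eqref{eq:norm}, $S_1$ then takes values in $\ts d\Z$. Its maximal span is $\ts d$, since $S_1+\ts d$ charges $0$ and every atom of the L\'evy measure.

\subsection{Martingales and random walk estimates}

\begin{lemma}\label{lem:mom}
Let $H_r:=\sum_i(1+V_i(r)^+)e^{-V_i(r)}$. There is $\delta\in(0,1/10]$ such that $\E H_r^{1+\delta}$ and $\E e^{\delta|S_r|}$ are bounded over $r\in[0,1]$.
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:mean}. For $0<\theta'<\ts$ and $r\le1$ we have $H_r\lesssim\sum_iX_i(r)^{\theta'}$. If $\ts>1$, take $\theta'=1$. Otherwise choose $\underline\theta<\theta''<\theta'<\ts$, and write $\theta'=p\theta''+1-p$ with $p\in(0,1)$. H\"older's inequality and $\sum_iX_i(r)\le1$ give $H_r^{1/p}\lesssim\sum_iX_i(r)^{\theta''}$. Now use \eqref{eq:mean}.
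\end{proof}

At integer times the $V_i$ form a branching random walk in the boundary case. It is supercritical, because its mean number of children is $\E e^{S_1}>1$. By Lemma~\ref{lem:mom} it satisfies the moment conditions of \cite{AS}. The following result needs no arithmetic condition.

\begin{lemma}[{\cite{BK} and \cite[Theorem~B and Theorem~1.1]{AS}}]\label{lem:mart}
Let $W(k):=\sum_ie^{-V_i(k)}$ and $Z(k):=\sum_iV_i(k)e^{-V_i(k)}$ for integers $k\ge0$. The sequence $\sqrt k\,W(k)$ is tight. The sequence $Z(k)$ converges almost surely to a finite limit $Z$, which is positive on survival and zero on extinction.
\end{lemma}

Under $\P_y$ the process $S$ starts from $y$. Put $\underline S_k:=\min\{S_0,S_1,\dots,S_k\}$.

\begin{lemma}\label{lem:rw}
\leavevmode
\begin{enumerate}[(i)]
\item For $y\ge0$, $w\in\R$ and integers $k\ge0$,
\[
 \P_y(S_k\in[w,w+1],\ \underline S_k\ge0)\lesssim(1+y)(1+w^+)(1+k)^{-3/2}.
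\]
\item Fix $\Delta>0$, with $\Delta=\ts d$ in the lattice case. Uniformly as $y,w\to\infty$ with $y\vee w=o(\sqrt k)$,
\[
 \P_y(S_k\in[w,w+\Delta),\ \underline S_k\ge0)\sim\sqrt{2/\pi}\;\sigma^{-3}\,yw\Delta\,k^{-3/2}.
\]
\end{enumerate}
\end{lemma}

Part (i) is \cite[Lemma~2.2]{AS}. Part (ii) is the finite-variance case of Doney's local estimate for killed walks \cite{Doney}, given in Section~3 there for lattice walks and in the last section for nonlattice walks. Doney states it with the product of the two ladder-height renewal functions. That product is asymptotic to $2yw/\sigma^2$, by the renewal theorem and the Wiener--Hopf factorization.

\subsection{Generating functions of clade counts}
For $\bk\in\KK^*$, let $Y(\bk):=\sum_jk_j\binom jq$ be the number of unseparated $q$-sets, and let $\ell(\bk):=\max\{j:k_j>0\}$ be the largest clade size. Each set $\{Y\le y\}$ is finite.

Let $\mathcal Z_q$ be the set of nonincreasing sequences $\bz=(z_j)_{j\ge0}$ in $[0,1]$ with $z_j=1$ for $j<q$. Put $\bz^{\bk}:=\prod_jz_j^{k_j}$ and $f_{\bz}(\lambda):=1-\E z_{\sN_\lambda}$. The function $f_{\bz}$ is continuous, nondecreasing, and at most $1\wedge\lambda^q$. Poisson thinning gives
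\begin{equation}\label{eq:poi}
 \E\bigl[\bz^{\bK_{\sN_\lambda}(t)}\bigm|\cF_\infty\bigr]=\prod_i\bigl(1-f_{\bz}(\lambda X_i(t))\bigr).
\end{equation}
We use two particular choices. For $j\ge q$, the sequence $\bz[j]:=(\mathbf 1_{\{i<j\}})_i$ gives $1-\bz[j]^{\bk}=\mathbf 1_{\{\ell(\bk)\ge j\}}$. For $y>0$, the sequence $\bz(y):=(\exp\{-\binom iq/y\})_i$ gives $\bz(y)^{\bk}=e^{-Y(\bk)/y}$ and $f_{\bz(y)}(\lambda)\le1\wedge(\lambda^q/y)$.

\begin{lemma}\label{lem:cont}
Let $\Gamma_n$ be finite measures on $\KK^*$. Suppose that $\int(1-\bz^{\bk})\,\Gamma_n(\mathrm d\bk)\to\Psi(\bz)<\infty$ for every $\bz\in\mathcal Z_q$, and that $\Psi(\bz(y))\to0$ as $y\to\infty$. Then $\Gamma_n$ converges in total variation to the unique finite measure $\Gamma$ with $\int(1-\bz^{\bk})\,\Gamma(\mathrm d\bk)=\Psi(\bz)$ on $\mathcal Z_q$. Moreover, $\Gamma(Y\ge y)\le2\Psi(\bz(y))$.
\end{lemma}

\begin{proof}
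Taking $\bz=\bz[q]$ shows that the total masses converge. The inequality $\mathbf 1_{\{Y\ge y\}}\le2(1-e^{-Y/y})$ gives tightness and the last claim. As $\KK^*$ is countable, every subsequence has a further subsequence that converges in total variation, and the limit has transform $\Psi$. With $z_j=\exp\{-\sum_{i=q}^ja_i\}$ and $a_i\ge0$, the function $\Psi$ yields the Laplace transform of the tail sums $(\sum_{j\ge i}k_j)_{i\ge q}$. So the limit is unique.
\end{proof}

\section{A limit theorem for multiplicative functionals}\label{sec:front}
Fix $\beta>\ts$ and $A\ge1$. Let $\cG$ be the class of nondecreasing functions $f:[0,\infty)\to[0,1]$ with $f(\lambda)\le A\lambda^\beta$. Constants in this section may depend on $A$ and $\beta$. All estimates are uniform in $f\in\cG$ and in the phase. Define
\[
 U_tf(\lambda):=1-\E\prod_i\bigl(1-f(\lambda X_i(t))\bigr).
\]
The fragmentation property gives $U_{t+s}=U_tU_s$. By \eqref{eq:mean} and $\kappa(\beta)>0$, each $U_t$ maps $\cG$ into $\cG$.

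\begin{proposition}\label{prop:front}
\leavevmode
\begin{enumerate}[(i)]
\item The limit $\cC_\phi(f):=\lim_{t\to\infty}\cJ_{\phi,t}[U_tf]$ exists. It is nonnegative, and bounded over $f\in\cG$ and $\phi$.
\item Let $E\in\cF_\infty$ and $t=t_N(x)$. As $N\to\infty$, uniformly in $f\in\cG$ and locally uniformly in $x$,
\[
 \E\Bigl[\prod_i\bigl(1-f(NX_i(t))\bigr);E\Bigr]-\E\bigl[\exp\{-Ze^{-x}\cC_{\log N-ct}(f)\};E\bigr]\longrightarrow0 .
\]
\end{enumerate}
\end{proposition}

\subsection{The nonlinear loss}
Set
\[
 v_t(y):=e^y\,U_tf\bigl(e^{(\ks t-y)/\ts}\bigr),\qquad P_rv(y):=\E\,v(y+S_r).
\]
The function $e^{-y}v_t(y)$ is nonincreasing with values in $[0,1]$. Also $v_0(y)\le Ae^{-\eta|y|}$, where $\eta:=\min\{1,\beta/\ts-1\}$.

For an integer $k\ge0$ and $r\in[0,1]$, define the \emph{loss} $F_{k,r}:=P_rv_k-v_{k+r}$, and write $F_k:=F_{k,1}$. Let $a_i:=e^{-y-V_i(r)}v_k(y+V_i(r))\in[0,1]$ and $\Sigma:=\sum_ia_i$. By \eqref{eq:m21} and the semigroup property,
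\[
 P_rv_k(y)=e^y\,\E\Sigma,\qquad v_{k+r}(y)=e^y\,\E\Bigl[1-\prod_i(1-a_i)\Bigr].
\]
Since $1-e^{-\Sigma}\le1-\prod_i(1-a_i)\le\Sigma$, we obtain
\begin{equation}\label{eq:loss}
 0\le F_{k,r}(y)\le e^y\,\E\bigl[\Sigma\wedge\Sigma^{1+\delta}\bigr].
\end{equation}

Given $L\ge0$, let $\tau$ be the first integer $j\ge0$ with $S_j<-L$. Iterate $v_{k+1}=P_1v_k-F_k$ and stop at $\tau$, where $v_k(S_\tau)\le e^{-L}$ for every $k$. For integers $0\le h\le T$ this gives
\begin{equation}\label{eq:duh}
 0\le v_T(y)-\E_y\bigl[v_h(S_{T-h});\tau>T-h\bigr]+\sum_{j=0}^{T-h-1}\E_y\bigl[F_{T-j-1}(S_j);\tau>j\bigr]\le e^{-L}.
\end{equation}

\begin{lemma}\label{lem:apriori}
Suppose that $f=\varepsilon g$ with $g\in\cG$ and $\varepsilon\in(0,1]$. Put $\alpha_k:=\varepsilon(k+1)^{-3/2}\log^2((k+2)/\varepsilon)$. Uniformly in $\varepsilon$, $k$, $r$ and $y$,
\begin{align}
 v_k(y)&\lesssim\alpha_k(1+y^+),\label{eq:ap1}\\
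 F_{k,r}(y)&\lesssim\alpha_k^{1+\delta}(1+y^+)^2e^{-\delta y},\label{eq:ap2}\\
 F_{k,r}(y)&\lesssim(k+1)^{-4/3}e^{-\delta|y|/2}.\label{eq:ap3}
\end{align}
Moreover,
\begin{equation}\label{eq:ap4}
 \sum_{w\in\Z\setminus[2k^{1/3},\,k^{4/5}/2]}(1+|w|+\log k)\sup_{[w,w+1]}v_k\xrightarrow[k\to\infty]{}0 .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:duh} with $h=0$ and $T=k$, and drop the losses. Lemma~\ref{lem:rw}(i) and $v_0\le A\varepsilon e^{-\eta|\cdot|}$ give
\[
 v_k(y)\lesssim\varepsilon(k+1)^{-3/2}(1+y^++L)(1+L)+e^{-L}.
\]
The choice $L=2\log((k+2)/\varepsilon)$ proves \eqref{eq:ap1}. It follows that $\Sigma\lesssim\alpha_k(1+y^+)e^{-y}H_r$. Then \eqref{eq:loss} and Lemma~\ref{lem:mom} prove \eqref{eq:ap2}.

For the other two claims we may take $\varepsilon=1$. For $y\ge0$, \eqref{eq:ap3} follows from \eqref{eq:ap2}. Next, \eqref{eq:ap1} and $v_k(w)\le e^w$ give $v_k(w)\lesssim\alpha_k^{1-\delta}e^{\delta w}$ on $\R$. Hence $F_{k,r}(y)\le P_rv_k(y)\lesssim\alpha_k^{1-\delta}e^{\delta y}$. This proves \eqref{eq:ap3} for $y\le0$, because $\frac32(1-\delta)>\frac43$.

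In \eqref{eq:ap4}, the terms with $w<-2\log k$ sum to $O(k^{-2}\log k)$, since $v_k(y)\le e^y$. The terms with $-2\log k\le w<2k^{1/3}$ sum to $O(k^{-1/2}\log^2k)$, by \eqref{eq:ap1}. For $y\ge1$, the bound $\E S_k^6\lesssim k^3$ gives
\[
 v_k(y)\le P_kv_0(y)\lesssim e^{-\eta y/2}+\P(|S_k|>y/2)\lesssim k^3y^{-6}.
\]
So the terms with $w>k^{4/5}/2$ sum to $O(k^{-1/5})$.
\end{proof}

\subsection{The first moment}
Fix a phase $\phi$. Let $\mu_t$ be $\ts$ times the image of $\fm_{\phi+ct}$ under $\xi\mapsto\ks t-\ts\xi$. In the nonlattice case, $\mu_t$ is Lebesgue measure. In the lattice case, it gives mass $\ts d$ to each point of $\kappa_\nu(\ts)t-\ts\phi+\ts d\Z$. In both cases $\mu_k=\mu_0$ for integers $k$. Put
\[
 I_t:=\int v_t\dif\mu_t,\qquad M_t:=\int y\,v_t(y)\,\mu_t(\mathrm dy)=\frac{\ts}{b_*}\cJ_{\phi,t}[U_tf].
\]
Both integrals converge absolutely, since $v_t\le P_tv_0$.

\begin{proof}[Proof of Proposition~\ref{prop:front}(i)]
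By \eqref{eq:coset}, translating $\mu_{k+r}$ by $S_r$ gives $\mu_k$ almost surely. As $\E S_r=0$, Fubini's theorem yields
\begin{equation}\label{eq:balance}
 I_{k+r}=I_k-\int F_{k,r}\dif\mu_{k+r},\qquad
 M_{k+r}=M_k-\int yF_{k,r}(y)\,\mu_{k+r}(\mathrm dy).
\end{equation}
By \eqref{eq:ap3}, $M_t$ converges to a limit $M_\infty$, with $|M_t-M_\infty|\lesssim(1+t)^{-1/3}$ and $|M_\infty|\lesssim1$. By \eqref{eq:ap4}, $I_k\le k^{-1/3}(M_k+o(1))+o(1)$. Moreover $I_t\le I_{\lfloor t\rfloor}$, and
\[
 \int y^-v_t\dif\mu_t\le LI_t+\int_{y<-L}|y|e^y\,\mu_t(\mathrm dy)
\]
for every $L>0$. Therefore
\begin{equation}\label{eq:zero}
 I_t\to0\quad\text{and}\quad\int y^-v_t\dif\mu_t\to0 .
\end{equation}
In particular $M_\infty\ge0$.
\end{proof}

By \eqref{eq:zero}, $\cC_\phi(f)$ is unchanged if the factor $\ks t-\ts\xi$ in \eqref{eq:J} is replaced by its positive part, or if a constant is added to it. In particular, $\cC_\phi$ is monotone in $f$.

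\begin{lemma}\label{lem:C}
Let $f,g\in\cG$.
\begin{enumerate}[(i)]
\item For $a\in\R$ and $s\ge0$,
\[
 \cC_\phi(f(e^a\,\cdot))=e^{\ts a}\cC_{\phi+a}(f),\qquad \cC_\phi(U_sf)=e^{-\ks s}\cC_{\phi-cs}(f).
\]
\item If $f(e^\xi)\le g(e^\xi)+\varepsilon$ for all $\xi\in\supp\fm_\phi$, then $\cC_\phi(f)\le\cC_\phi(g)+\omega(\varepsilon)$. Here $\omega$ does not depend on $f$, $g$ or $\phi$, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.
\item If $f$ is continuous, so is $\phi\mapsto\cC_\phi(f)$.
\item For every $\varepsilon\in(0,1]$, $\inf_\phi\cC_\phi(\varepsilon\mathbf 1_{[1,\infty)})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Change variables in \eqref{eq:J}, from $\xi$ to $\xi+a$ or from $t$ to $t+s$, and use \eqref{eq:zero}.

(ii) We may assume $\varepsilon\le1$. Put $g_\varepsilon(\lambda):=\varepsilon\wedge A\lambda^\beta$, so that $f\le g+g_\varepsilon$ on $\exp(\supp\fm_\phi)$. If $\xi\in\supp\fm_{\phi+ct}$, then every $e^\xi X_i(t)$ lies in that set, by \eqref{eq:coset}. Give the fragments independent uniform marks in $[0,1]$. Then $U_tf(e^\xi)$ is the probability that some fragment $i$ has a mark below $f(e^\xi X_i(t))$. A union bound gives $U_tf(e^\xi)\le U_tg(e^\xi)+U_tg_\varepsilon(e^\xi)$. Hence $\cC_\phi(f)\le\cC_\phi(g)+\cC_\phi(g_\varepsilon)$.

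Fix $\beta'\in(\ts,\beta)$. Then $g_\varepsilon(\lambda)\le1\wedge(e^a\lambda)^{\beta'}$, where $e^{a\beta'}=A\varepsilon^{1-\beta'/\beta}$. By (i), $\cC_\phi(g_\varepsilon)\lesssim e^{\ts a}$, which tends to $0$ with $\varepsilon$.

(iii) The function $f$ is continuous, monotone and bounded, so $\|f(e^a\,\cdot)-f\|_\infty\to0$ as $a\to0$. Apply (i) and (ii), with a larger $A$.

(iv) By monotonicity it suffices to treat small $\varepsilon$. Here $v_0(y)=\varepsilon e^y\mathbf 1_{\{y\le0\}}$. Choose $a>0$ such that $\int_{y\le0}(y+a)e^y\,\mu_0(\mathrm dy)\ge1$ for all $\phi$. By \eqref{eq:balance}, \eqref{eq:zero} and \eqref{eq:ap2},
\[
 M_\infty=\lim_k(M_k+aI_k)\ge\varepsilon-\sum_{k\ge0}\int_{y>-a}(y+a)F_k(y)\,\mu_0(\mathrm dy)\ge\varepsilon-O\bigl(\varepsilon^{1+\delta}\log^4(2/\varepsilon)\bigr).
\]
The right side is at least $\varepsilon/2$ for small $\varepsilon$.
\end{proof}

\subsection{From the tail to the front}

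\begin{lemma}\label{lem:tail}
As the integer $T$ tends to infinity, uniformly in $y\in\supp\mu_0$ with $y\le T^{2/5}$,
\[
 T^{3/2}v_T(y)=\bigl[(\ts/\ks)^{3/2}\cC_\phi(f)+o(1)\bigr]y^++O(T^{1/5}).
\]
\end{lemma}

\begin{proof}
For $y\le T^{1/6}$ this follows from \eqref{eq:ap1}. Let $T^{1/6}\le y\le T^{2/5}$, and apply \eqref{eq:duh} with $h=\lfloor\sqrt T\rfloor$ and $L=2\log T$. The error $e^{-L}=T^{-2}$ is negligible.

\step1 We bound the losses. By \eqref{eq:ap3} and Lemma~\ref{lem:rw}(i), the terms with $j\ge T/2$ sum to
\[
 O\Bigl(yLT^{-3/2}\sum_{k\ge h}k^{-4/3}\Bigr)=o(yT^{-3/2}).
\]
For the other terms, apply the strong Markov property at the first visit of the walk to $[w,w+1]$, and then Lemma~\ref{lem:rw}(i). This gives
\[
 \sum_{j\ge0}\P_y(S_j\in[w,w+1],\ \tau>j)\lesssim(1+|w|+L)^2 .
\]
By \eqref{eq:ap3}, the terms with $j<T/2$ therefore sum to $O(T^{-4/3}L^2)=O(T^{-3/2}T^{1/5})$.

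\step2 We evaluate $\E_y[v_h(S_{T-h});\tau>T-h]$. Partition $\R$ into intervals $[w,w+\Delta)$. In the lattice case take $\Delta=\ts d$ and $w\in\supp\mu_0$. By Lemma~\ref{lem:rw}(i) and \eqref{eq:ap4}, the intervals not contained in $[h^{1/3},h^{4/5}]$ contribute $o(yT^{-3/2})$. For the other intervals, $L=o(y\wedge w)$ and $y\vee w\le T^{2/5}$. So Lemma~\ref{lem:rw}(ii) gives, uniformly,
\[
 \P_y(S_{T-h}\in[w,w+\Delta),\ \tau>T-h)=(1+o(1))\sqrt{2/\pi}\;\sigma^{-3}\,yw\Delta\,T^{-3/2}.
\]
In the lattice case $S_{T-h}=w$ on this event. Summing over $w$ and using \eqref{eq:ap4} again, we get
\begin{equation}\label{eq:mainterm}
 \E_y[v_h(S_{T-h});\tau>T-h]=\sqrt{2/\pi}\;\sigma^{-3}\,yT^{-3/2}\,(M_h+o(1)).
\end{equation}
In the nonlattice case, the monotonicity of $e^{-u}v_h(u)$ gives, for $u\in[w,w+\Delta)$,
\[
 e^{-2\Delta}\int_{w+\Delta}^{w+2\Delta}v_h\le\Delta\,v_h(u)\le e^{2\Delta}\int_{w-\Delta}^{w}v_h .
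\]
Thus \eqref{eq:mainterm} holds up to a factor between $e^{-2\Delta}$ and $e^{2\Delta}$. Since $\Delta>0$ is arbitrary, it holds as written.

Finally, $M_h\to M_\infty$, and $\sqrt{2/\pi}\,\sigma^{-3}M_\infty=(\ts/\ks)^{3/2}\cC_\phi(f)$ by the choice of $b_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:front}(ii)]
Write $t=s+T+r$, where $s=\lfloor\sqrt t\rfloor$, $T$ is an integer, and $r\in[0,1)$. Put $\phi:=\log N-ct$. In this proof, $v$ and $\mu$ are built from the function $U_rf\in\cG$ and the phase $\phi+cr$. Write $V_i:=V_i(s)$, and
\[
 y_i:=\ks T-\ts\log(NX_i(s))=V_i+\bar y,\qquad \bar y:=x-\ks r-\tfrac32\log\log N.
\]
By \eqref{eq:coset}, $y_i\in\supp\mu_T=\supp\mu_0$. The fragmentation property gives
\begin{equation}\label{eq:cond}
 \E\Bigl[\prod_i\bigl(1-f(NX_i(t))\bigr)\Bigm|\cF_s\Bigr]=\prod_i(1-p_i),\qquad p_i:=e^{-y_i}v_T(y_i).
\end{equation}
Since $T/\log N\to\ts/\ks$,
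\begin{equation}\label{eq:pi}
 p_i=(1+o(1))\,e^{\ks r-x}(\ks/\ts)^{3/2}\,e^{-V_i}\,T^{3/2}v_T(y_i).
\end{equation}

By Lemma~\ref{lem:mart}, $W(s)=O_\P(T^{-1/4})$. In particular, all the $V_i$ are positive with probability tending to one. By \eqref{eq:m21},
\[
 \E\sum_iV_ie^{-V_i}\mathbf 1_{\{V_i>T^{2/5}\}}\le T^{-6/5}\,\E S_s^4\lesssim T^{-1/5}.
\]
Also $T^{3/2}v_T(y_i)\lesssim(1+V_i^+)\log^2T$, by \eqref{eq:ap1} and $\bar y<0$. So the indices with $V_i>T^{2/5}$ contribute $o_\P(1)$ both to $\sum_ip_i$ and to $Z(s)$.

To the other indices we apply Lemma~\ref{lem:tail}. Its error term contributes $O(T^{1/5}W(s))=o_\P(1)$. Replacing $y_i^+$ by $V_i$ costs $O(W(s)\log T)=o_\P(1)$. With Lemma~\ref{lem:C}(i), we conclude that
\[
 \sum_ip_i=e^{\ks r-x}\,\cC_{\phi+cr}(U_rf)\,Z(s)+o_\P(1)=e^{-x}\cC_\phi(f)Z+o_\P(1).
\]
When all the $V_i$ are positive, \eqref{eq:pi} also gives
\[
 \sup_ip_i\lesssim(\log T)^2\sup_ie^{-V_i/2}\le(\log T)^2\,W(s)^{1/2}=o_\P(1).
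\]
Hence \eqref{eq:cond} differs from $\exp\{-Ze^{-x}\cC_\phi(f)\}$ by a bounded quantity that tends to zero in probability, uniformly in $f$ and locally uniformly in $x$. Since $\P(E\mid\cF_s)\to\mathbf 1_E$ in $L^1$, the proposition follows.
\end{proof}

\section{Clustered limits at every phase}

\subsection{Removing the Poissonization}

\begin{lemma}\label{lem:depoi}
Let $q$, $\bz\in\mathcal Z_q$ and $N$ depend on $n$, with $N\to\infty$. Suppose that the functions $f_n(\lambda):=f_{\bz}(n\lambda/N)$ lie in one class $\cG$. Suppose also that $\|f_n(e^{\varepsilon_n}\cdot)-f_n\|_\infty\to0$ for some $\varepsilon_n\to0$ with $\varepsilon_n\sqrt n\to\infty$. Then, for $E\in\cF_\infty$ and $t=t_N(x)$, locally uniformly in $x$,
\[
 \E\bigl[\bz^{\bK_n(t)};E\bigr]-\E\bigl[\exp\{-Ze^{-x}\cC_{\log N-ct}(f_n)\};E\bigr]\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Adding a label either enlarges one clade or creates a singleton. So $\bz^{\bK_m(t)}$ is nonincreasing in $m$. With probability tending to one, $\sN_{ne^{-\varepsilon_n}}\le n\le\sN_{ne^{\varepsilon_n}}$. Apply \eqref{eq:poi} and Proposition~\ref{prop:front}(ii) to the functions $f_n(e^{\pm\varepsilon_n}\cdot)$, with a larger $A$. By Lemma~\ref{lem:C}(ii), $\cC_\phi(f_n(e^{\pm\varepsilon_n}\cdot))-\cC_\phi(f_n)\to0$ uniformly in $\phi$.
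\end{proof}

\subsection{Clade counts and separation times}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step1 We construct $\Lambda_\phi$. For $\bk\in\KK^*$, set
\[
 \Gamma_{\phi,t}(\bk):=b_*\int(\ks t-\ts\xi)^+e^{\ks t-\ts\xi}\,\P(\bK_{\sN_{e^\xi}}(t)=\bk)\,\fm_{\phi+ct}(\mathrm d\xi).
\]
By \eqref{eq:poi} and \eqref{eq:zero}, $\int(1-\bz^{\bk})\dif\Gamma_{\phi,t}\to\cC_\phi(f_{\bz})$ for every $\bz\in\mathcal Z_q$. By Lemma~\ref{lem:C}(i), uniformly in $\phi$,
\[
 \cC_\phi(f_{\bz(y)})\le\cC_\phi\bigl(\lambda\mapsto1\wedge(\lambda^q/y)\bigr)\lesssim y^{-\ts/q}.
\]
Lemma~\ref{lem:cont} shows that $\Gamma_{\phi,t}$ converges in total variation to a measure $\Lambda_\phi$ with
\begin{equation}\label{eq:LambdaY}
 \int(1-\bz^{\bk})\,\Lambda_\phi(\mathrm d\bk)=\cC_\phi(f_{\bz}),\qquad \sup_\phi\Lambda_\phi(Y\ge y)\lesssim y^{-\ts/q}.
\end{equation}
By \eqref{eq:zero} the positive part can be removed, which gives \eqref{eq:Lambda} and \eqref{eq:Cq}. Taking $\bz=\bz[j]$, we find
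\begin{equation}\label{eq:ell}
 \Lambda_\phi(\ell\ge j)=\cC_\phi\bigl(\lambda\mapsto\P(\sN_\lambda\ge j)\bigr)=C_j(\phi),\qquad j\ge q.
\end{equation}
This is positive by Lemma~\ref{lem:C}(iv). Continuity in $\phi$ follows from Lemmas~\ref{lem:C}(iii) and~\ref{lem:cont}.

\step2 On $\KK^*$, the measures $\Gamma_{\phi,t}Q_s$ and $e^{-\ks s}\Gamma_{\phi-cs,t+s}$ are given by the same integral, except that the first has the factor $(\ks t-\ts\xi)^+$ and the second has $(\ks(t+s)-\ts\xi)^+$. These factors differ by at most $\ks s$. So the distance between the two measures tends to zero by \eqref{eq:zero}, which proves \eqref{eq:cov}.

Distinct clades evolve independently. Hence $Q_s$ maps the sum of a Poisson process with finite intensity $\Gamma$ to the sum of a Poisson process with intensity $(\Gamma Q_s)|_{\KK^*}$. By \eqref{eq:cov}, the marginals prescribed in (ii) are therefore consistent with the semigroup. Kolmogorov's extension theorem gives $\bK^\phi$.

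\step3 We prove (iii). By compactness we may assume $\phi_n\to\phi$. Apply Lemma~\ref{lem:depoi} with fixed $\bz$, with $N=n$, and with $\varepsilon_n=n^{-1/4}$. Together with \eqref{eq:LambdaY} and Lemma~\ref{lem:C}(iii), it shows that
\[
 \E\bigl[\bz^{\bK_n(t_n(a))}\bigm|E\bigr]\quad\text{and}\quad\E\bigl[\bz^{\bK^{\phi_n}(a)}\bigm|E\bigr]
\]
both converge to $\E[\bz^{\bK^\phi(a)}\mid E]$. By Lemma~\ref{lem:cont}, the total variation distance between the two marginals at $a$ tends to zero.

It remains to pass to paths. Put $s=t_n(a)$. Replacing $\mathbf 1_E$ by $\P(E\mid\cF_s)$ changes all laws by $o(1)$ in total variation. Given $\cF_s$ and $\Pi(s)|_{[n]}$, the chain $\bK_n(s+\cdot)$ has semigroup $(Q_t)$, by the fragmentation property. Thus, up to $o(1)$, the two path laws arise by applying one Markov kernel to the two marginals. A Markov kernel does not increase total variation distance.
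\end{proof}

Start the chain from $\bk\in\KK^*$, and record the $Y(\bk)$ separation times of its $q$-sets, multiplied by $\ks$, as a point measure on $(0,\infty)$. Let $\widehat\Lambda_\phi$ be the law of this point measure, integrated against $\Lambda_\phi(\mathrm d\bk)$. It is a finite measure on nonzero finite point measures. For $g\ge0$ vanishing on $(-\infty,a]$, the exponential formula gives
\begin{equation}\label{eq:laplace}
 \E\bigl[e^{-\langle g,\Xi_q^\phi\rangle}\bigm|Z\bigr]
 =\exp\Bigl\{-Ze^{-a}\int\bigl(1-e^{-\langle g,\vartheta_a\zeta\rangle}\bigr)\,\widehat\Lambda_{\phi-ca/\ks}(\mathrm d\zeta)\Bigr\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:pp}]
The convergence follows from Theorem~\ref{thm:main} and \eqref{eq:XiK}, by taking for $E$ the events in $\sigma(Z)$.

For the decorated form we argue as in \cite[Section~4.2]{Ma}. If $\nu$ is nonlattice or $c=0$, the phase in \eqref{eq:laplace} does not depend on $a$. The right side is then $e^{-ZL(g)}$, where $L(g(\cdot+s))=e^sL(g)$. Consequently, the process with Laplace functional $e^{-L}$ has the law of $\vartheta_u\Xi'+\vartheta_{w}\Xi''$ whenever $e^u+e^{w}=1$, where $\Xi'$ and $\Xi''$ are independent copies of it. By \cite[Corollary~3.2]{Maillard}, in the form of \cite[Lemma~2.6]{Ma}, a nonzero process with this property and with no atom at $\infty$ is $\DPPP(Ce^{-x}\dif x,\mathcal D)$, where $\mathcal D$ has largest atom $0$. Void probabilities give $C=C_q(\phi)$. Multiplying $L$ by $Z$ multiplies the intensity by $Z$.

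Finally, \eqref{eq:explicit} follows from \eqref{eq:Cq} by conditioning on $\sN_\lambda=n$. Use the identity $\int e^{(n-\ts)\xi}\exp(-e^\xi)\dif\xi=\Gamma(n-\ts)$ and its derivative in $\ts$. Fubini's theorem applies because $\P(\sN_\lambda\ge q)\le1\wedge\lambda^q$.
\end{proof}

\subsection{Growing thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Put $g_q(\lambda):=\P(\sN_{q\lambda}\ge q)$, and let $q_0$ be the smallest frozen integer. Markov's inequality for the factorial moment of order $q_0$ gives $g_q(\lambda)\le(q_0^{q_0}/q_0!)\,\lambda^{q_0}$ for all $q\ge q_0$. So the $g_q$ lie in one class $\cG$. By \eqref{eq:ell} and Lemma~\ref{lem:C}(i),
\begin{equation}\label{eq:gq}
 \cC_u(g_q)=q^{\ts}C_q(u+\log q).
\end{equation}

(i) Since $\inf_qg_q(1)>0$, the uniform bounds follow from Proposition~\ref{prop:front}(i) and Lemma~\ref{lem:C}(iv). Let $B:=\cC_0(\mathbf 1_{[1,\infty)})$. For every $\varepsilon>0$ and all large $q$, the law of large numbers gives
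\[
 \mathbf 1_{[e^\varepsilon,\infty)}-\varepsilon\le g_q\le\mathbf 1_{[e^{-\varepsilon},\infty)}+\varepsilon .
\]
In the nonlattice case, Lemma~\ref{lem:C}(i)--(ii) then gives $\cC_0(g_q)\to B$. In the lattice case, let $u\in(\varepsilon,d-\varepsilon)$. On $e^{u+d\Z}$, both indicators coincide with $\mathbf 1_{[e^u,\infty)}$, and $\cC_u(\mathbf 1_{[e^u,\infty)})=e^{-\ts u}B$. This proves \eqref{eq:saw}, and hence $\liminf_q\max C_q/\min C_q\ge e^{\ts d}$. Conversely, $e^{\ts u}\cC_u(g_q)=\cC_0(g_q(e^u\,\cdot))$ is nondecreasing in $u\in\R$. By periodicity, $\max C_q/\min C_q\le e^{\ts d}$.

(ii) By Stirling's formula, $\lambda g_q'(\lambda)=q\,\P(\sN_{q\lambda}=q)\le\sqrt q$. So Lemma~\ref{lem:depoi} applies with $\bz=\bz[q]$, $N=n/q$, $f_n=g_q$ and $\varepsilon_n=(nq)^{-1/4}$. Since $\bz[q]^{\bK_n(t)}=\mathbf 1_{\{D^*_{n,q-1}\le t\}}$, the first claim follows from \eqref{eq:gq}. If $\nu$ is nonlattice or $c=0$, replace $x$ by $x+\log(q^{\ts}C_q(\log n))$. This shift is bounded by (i), and the second claim follows.
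\end{proof}

\section{Recovering the phase from the separation times}\label{sec:phase}
In this section $\nu$ is lattice, with total mass $|\nu|<\infty$, and $q$ is a fixed frozen integer. Put
\[
 J:=\operatorname*{ess\,sup}_{\nu}\Bigl(1-\sum_is_i^q\Bigr)\in(0,1].
\]
Asymptotically, $J$ is the largest fraction of its $q$-sets that a large clade can lose in one split. So if one split separates a fraction close to $J$ of \emph{all} the remaining $q$-sets, a single clade held nearly all of them, and their number reveals its size.

For $\varepsilon>0$, let $r_\varepsilon(\bk)$ be the total rate of the transitions from $\bk$ that lower $Y$ by at least $e^{-\varepsilon}JY(\bk)$. For $R>0$ define
\[
 \mathcal W_{R,\varepsilon}:=\bigl\{\bk:e^{-\varepsilon}R^q\le q!\,Y(\bk)\le e^{\varepsilon}R^q\bigr\},\qquad
 \rho_\phi(R,\varepsilon):=\sum_{\bk\in\mathcal W_{R,\varepsilon}}\Lambda_\phi(\bk)\,r_\varepsilon(\bk).
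\]

\begin{proposition}\label{prop:rho}
Let $R\to\infty$ with $\log R\in\phi+d\Z$.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$, $\liminf R^{\ts}\rho_\phi(R,\varepsilon)>0$.
\item If $0<2\varepsilon<\operatorname{dist}(\phi-\psi,d\Z)$, then $R^{\ts}\rho_\psi(R,\varepsilon)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 We locate the largest clade. By \eqref{eq:ell} and \eqref{eq:saw}, $\Lambda_\phi(\ell\ge Re^{-u})\sim BR^{-\ts}$ for each $u\in(0,d)$. Put $B':=B(1-e^{-\ts d})$. Subtracting two such estimates, at the phase $\phi$ or at the phase $\psi$, gives
\begin{align}
 \Lambda_\phi(Re^{-u}\le\ell<Re^u)&\sim B'R^{-\ts}&&\text{if }0<u<d/2,\label{eq:on}\\
 \Lambda_\psi(Re^{-u}\le\ell<Re^u)&=o(R^{-\ts})&&\text{if }0<u<\operatorname{dist}(\phi-\psi,d\Z).\label{eq:off}
\end{align}

For $\alpha>0$, let $\pi_j(\alpha)$ be the rate at which a clade of size $j$ loses at least a fraction $\alpha$ of its $q$-sets in one split. An erosion removes the fraction $q/j$, so erosion does not contribute when $j$ is large. Under an $\mathbf s$-paintbox, the fraction lost has mean $1-\sum_is_i^q$. Its variance is $O(1/j)$, because disjoint $q$-sets behave independently. Since $\nu$ is finite, as $j\to\infty$,
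\begin{equation}\label{eq:rates}
 \limsup\pi_j(\alpha)\le|\nu|,\qquad
 \pi_j(\alpha)\to0\ \text{ if }\alpha>J,\qquad
 \liminf\pi_j(\alpha)>0\ \text{ if }\alpha<J.
\end{equation}

\step2 We prove (ii). Let $\bk\in\mathcal W_{R,\varepsilon}$. Only clades that hold at least $e^{-\varepsilon}JY(\bk)$ of the $q$-sets contribute to $r_\varepsilon(\bk)$. There are at most $e^\varepsilon/J$ of them, and their sizes are of order $R$. So $r_\varepsilon$ is bounded on $\mathcal W_{R,\varepsilon}$, uniformly for large $R$.

If $\binom{\ell(\bk)}q<e^{-2\varepsilon}Y(\bk)$, a contributing clade must lose a fraction at least $e^\varepsilon J$ of its own $q$-sets. By \eqref{eq:rates}, $r_\varepsilon=o(1)$ uniformly on these states. By \eqref{eq:LambdaY}, their $\Lambda_\psi$-mass is $O(R^{-\ts})$.

For large $R$, the other states of $\mathcal W_{R,\varepsilon}$ satisfy $Re^{-2\varepsilon}\le\ell(\bk)<Re^{2\varepsilon}$. By \eqref{eq:off}, their $\Lambda_\psi$-mass is $o(R^{-\ts})$. This proves (ii).

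\step3 We prove (i). For $u\in(0,d/2)$, let $\mathcal S_{R,u}$ be the set of states in which some clade has size in $[Re^{-2u},Re^{2u}]$, and all other clades together hold at most $uR^q$ of the $q$-sets. Fix $u$ small in terms of $\varepsilon$ and $q$. For large $R$ we then have $\mathcal S_{R,u}\subset\mathcal W_{R,\varepsilon}$, and the distinguished clade holds a fraction at least $e^{-\varepsilon/2}$ of all the $q$-sets. By \eqref{eq:rates} with $\alpha=e^{-\varepsilon/2}J$, the rate $r_\varepsilon$ is bounded below on $\mathcal S_{R,u}$. It remains to show that
\begin{equation}\label{eq:single}
 \liminf R^{\ts}\Lambda_\phi(\mathcal S_{R,u})>0 .
\end{equation}

By \eqref{eq:LambdaY}, we can choose $M$ such that $\Lambda_\chi(Y>My^q)\le\frac12B'y^{-\ts}$ for all phases $\chi$ and all $y>0$. Then choose $s$ with $Me^{-\kappa_\nu(q)s}\le u/2$. Put $R':=Re^{cs}$, so that $\log R'\in\phi+cs+d\Z$. By \eqref{eq:on}, for large $R$ the set
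\[
 \{R'e^{-u}\le\ell<R'e^u,\ Y\le M(R')^q\}
\]
has $\Lambda_{\phi+cs}$-mass at least $\frac14B'(R')^{-\ts}$.

Run the chain for time $s$ from a state in this set. With probability $e^{-|\nu|s}$, the dislocation clock of a chosen largest clade does not ring. On that event each of its labels escapes erosion with probability $e^{-cs}$. Its size at time $s$ then lies in $[Re^{-2u},Re^{2u}]$ with probability $1-o(1)$.

The other clades evolve independently of it. Each of their $q$-sets stays unseparated with probability $e^{-\kappa(q)s}$. So the expected number of these $q$-sets at time $s$ is at most
\[
 M(R')^qe^{-\kappa(q)s}=MR^qe^{-\kappa_\nu(q)s}\le uR^q/2 .
\]
By Markov's inequality, the chain is in $\mathcal S_{R,u}$ at time $s$ with probability at least $\frac14e^{-|\nu|s}$, for large $R$. Since $\Lambda_\phi=e^{\ks s}\Lambda_{\phi+cs}Q_s$ on $\KK^*$ by \eqref{eq:cov}, this proves \eqref{eq:single}.
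\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
(i) Suppose that $\Xi_q^\phi$ and $\vartheta_a\Xi_q^\psi$ have the same law, and put $\psi':=\psi+ca/\ks$. The map $u\mapsto\E e^{-uZ}$ is injective on $[0,\infty)$, because $\P(Z>0)>0$. So \eqref{eq:laplace} gives, for every $g\ge0$ vanishing on $(-\infty,0]$,
\[
 \int\bigl(1-e^{-\langle g,\zeta\rangle}\bigr)\widehat\Lambda_\phi(\mathrm d\zeta)
 =e^a\int\bigl(1-e^{-\langle g,\zeta\rangle}\bigr)\widehat\Lambda_{\psi'}(\mathrm d\zeta).
\]
Letting $g\uparrow\infty$ shows that $\widehat\Lambda_\phi$ and $e^a\widehat\Lambda_{\psi'}$ have the same total mass. Hence they have the same Laplace functional, and they are equal.

Let $\mathcal B_h$ be the set of point measures $\zeta$ with the following two properties. The total mass $|\zeta|$ satisfies $e^{-\varepsilon}R^q\le q!\,|\zeta|\le e^\varepsilon R^q$. The smallest atom lies in $(0,\ks h]$ and has multiplicity at least $e^{-\varepsilon}J|\zeta|$. Every transition of the chain lowers $Y$, and $\mathcal W_{R,\varepsilon}$ is finite. Therefore
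\[
 \rho_\phi(R,\varepsilon)=\lim_{h\downarrow0}h^{-1}\widehat\Lambda_\phi(\mathcal B_h).
\]
It follows that $\rho_\phi=e^a\rho_{\psi'}$, and Proposition~\ref{prop:rho} forces $\psi'=\phi$. Comparing total masses now gives $a=0$, and hence $\psi=\phi$.

(ii) The real sequence
\[
 \phi_n=\frac{\kappa_\nu(\ts)}{\ks}\log n+\frac{3c}{2\ks}\log\log n
\]
tends to infinity, and its increments tend to zero. So every phase is a limit point of it, and the first claim follows from Corollary~\ref{cor:pp}.

Suppose that $\vartheta_{a_n}\Xi_{n,q}$ converges in law to $\Xi$, with $\P(\Xi\ne0)>0$. If $a_n\to-\infty$ along a subsequence, Theorem~\ref{thm:main} gives $\Xi=0$ almost surely, which is excluded. Suppose that $a_n\to+\infty$ along a subsequence. By Theorem~\ref{thm:main}, for every $x$, the mass of $(0,\infty]$ then asymptotically dominates a mixed Poisson variable with mean $Ze^{-x}\min C_q$. Letting $x\to-\infty$ contradicts tightness. So $(a_n)$ is bounded.

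Now take two distinct phases $\phi$ and $\psi$, and pass to subsequences along which $(\phi_n,a_n)$ converges. We find that $\Xi$ has the law of both $\vartheta_a\Xi_q^\phi$ and $\vartheta_{a'}\Xi^\psi_q$, for some $a,a'\in\R$. This contradicts (i).
\end{proof}

\end{document}
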